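\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\title[A Gomory--Hu theorem for infinite graphs]{Uncrossing Erd\H{o}s--Menger cuts:\\ a Gomory--Hu theorem for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cut separating two vertices $a$ and $b$ of a graph is an Erd\H{o}s--Menger cut if it consists of exactly one edge from each path in some set of edge-disjoint $a$--$b$ paths. By the theorem of Aharoni and Berger, such a cut exists for any single pair of vertices in any graph. For finite graphs, Gomory and Hu showed that these cuts can be chosen for all pairs at once so that no two of them cross. We prove that the same is true for graphs, and even hypergraphs, of arbitrary cardinality. More strongly, every nested set of Erd\H{o}s--Menger cuts can be enlarged to a nested set that serves all pairs. We deduce a version for vertex separations, and we show that the system of cuts can in general be made neither the set of fundamental cuts of a tree nor invariant under automorphisms.
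\end{abstract}

\maketitle

\section{Introduction}

A \emph{cut} of a graph $G$ is a partition $\{X,Y\}$ of its vertex set into two non-empty \emph{sides}. Its edges are those that meet both sides, and we denote the set of them by $\delta(X)$. The cut is an \emph{$a$--$b$ cut} if $a$ and $b$ lie on different sides. Two cuts are \emph{nested} if some side of the first is disjoint from some side of the second, and otherwise they \emph{cross}. Gomory and Hu~\cite{GH} discovered that all the local edge-connectivities of a finite graph are certified by a single set of pairwise nested cuts, which can be read off a tree.

\begin{thm}[Gomory and Hu]\label{thm:GH}
For every finite graph $G$ there is a tree $\mathcal T$ on $V(G)$ with the following property. For any two distinct vertices $a$ and $b$ there is an edge $f$ of $\mathcal T$ such that the two components of $\mathcal T-f$ are the sides of a minimum $a$--$b$ cut of $G$.
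\end{thm}

Infinite versions are known for cuts of finite size. By work of Dicks and Dunwoody~\cite{DD,Dunwoody}, every connected graph has a nested set of finite cuts which contains a minimum cut for each pair of vertices that some finite cut separates; see also Elbracht, Kurkofka and Teegen~\cite{EKT}. Jo\'o~\cite{JooGH} extended Theorem~\ref{thm:GH} to weighted graphs of finite total weight. These results say nothing about pairs of vertices that are infinitely connected.

For such pairs, the cardinality of a cut is a poor measure of its optimality. The accepted replacement goes back to Erd\H{o}s. An $a$--$b$ cut $\{X,Y\}$ is an \emph{Erd\H{o}s--Menger $a$--$b$ cut} if $\delta(X)$ consists of exactly one edge from each path in some set of edge-disjoint $a$--$b$ paths. In a finite graph these are just the minimum $a$--$b$ cuts, but in general the condition is much more restrictive. For instance, join each of infinitely many vertices $x_n$ to each of three vertices $a$, $b$ and $y$, and add the edge $ay$. Then $\delta(\{a\})$ has minimum cardinality. But only one path can pass through each $x_n$, so its edges do not all lie on edge-disjoint $a$--$b$ paths. That an Erd\H{o}s--Menger $a$--$b$ cut always exists is the deep theorem of Aharoni and Berger~\cite{AB}.

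It is natural to ask how far the Aharoni--Berger theorem can be realised for many pairs simultaneously. For the pairs containing a fixed root of a digraph, this is the subject of the theory of flames, which began with a theorem of Lov\'asz~\cite{Lovasz} and was carried over to infinite digraphs in~\cite{JooFlames,EGJ,GJ,JT}. In particular, Erde, Gollin and Jo\'o~\cite{EGJ} proved an extension theorem: in a countable rooted digraph, any vertex-flame can be enlarged to one that contains an Erd\H{o}s--Menger path-system to every vertex.

Here we treat all pairs of vertices of an undirected graph. Call a cut an \emph{Erd\H{o}s--Menger cut} if it is an Erd\H{o}s--Menger $a$--$b$ cut for some $a$ and $b$. A \emph{Gomory--Hu system} is a nested set of Erd\H{o}s--Menger cuts that contains an Erd\H{o}s--Menger $a$--$b$ cut for every two distinct vertices $a$ and $b$. Our main result says that such systems always exist, and it has the same extension form as the theorem of~\cite{EGJ}. There is no restriction on the size of the graph. Parallel edges are allowed, and so are hyperedges of any size (see Section~\ref{sec:prelims} for the definitions).

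\begin{thm}\label{thm:main}
Every graph or hypergraph has a Gomory--Hu system. Moreover, every nested set of Erd\H{o}s--Menger cuts is contained in one.
\end{thm}

In particular, a single nested set separates every two vertices by a cut of minimum cardinality, whether that cardinality is finite or infinite. For finitely many terminals we obtain a finite tree.

\begin{cor}\label{cor:finite}
Let $U$ be a finite set of vertices of an arbitrary graph $G$. There are a finite tree $\mathcal T$ and a partition of $V(G)$ into possibly empty parts, indexed by the nodes of~$\mathcal T$, such that for any distinct $a,b\in U$ some edge of $\mathcal T$ induces an Erd\H{o}s--Menger $a$--$b$ cut of~$G$.
\end{cor}

The direct analogues of Theorem~\ref{thm:GH} for digraphs and for vertex-connectivity fail already in the finite case~\cite{Benczur}. There is a finite vertex version in which the terminals may not be used in separators (element-connectivity, see~\cite{CRX}), and this too extends to all graphs. Recall that a \emph{separation} of $G$ is a pair $\{A,B\}$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Two separations are \emph{nested} if they can be written as $\{A,B\}$ and $\{A',B'\}$ with $A\subseteq A'$ and $B\supseteq B'$.

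\begin{cor}\label{cor:vertex}
Let $U$ be an independent set of vertices in an arbitrary graph $G$. There is a nested set of separations $\{A,B\}$ of $G$, each with $A\cap B\cap U=\emptyset$, with the following property. For any distinct $a,b\in U$ it has a member $\{A,B\}$ with $a\in A$ and $b\in B$ such that $A\cap B$ consists of exactly one vertex from each path in a set of $a$--$b$ paths that are pairwise disjoint outside $U$.
\end{cor}

Two natural strengthenings of Theorem~\ref{thm:main} are false. First, one cannot ask for a tree when there are infinitely many terminals. This phenomenon is known (compare~\cite{JooGH}), and it occurs even when all the relevant cuts are finite.

\begin{example}
Take vertices $r,v_1,v_2,\dots$, join $r$ to each $v_n$ by one edge, and join $v_n$ to $v_{n+1}$ by $n+1$ parallel edges. The cut with side $X_n=\{v_1,\dots,v_n\}$ has exactly $n$ edges besides those from $v_n$ to $v_{n+1}$. Any other set $X$ that contains $v_n$ but not $v_{n+1}$ gives more. Indeed, if $r\in X$, then $\delta(X)$ is infinite or contains all edges from $v_m$ to $v_{m+1}$ for some $m>n$. If $r\notin X$ and $k<n$ is largest with $v_k\notin X$, then we find $(n-k)+(k+1)$ further edges. If $r\notin X\supsetneq X_n$, then we find more than $n$ edges at $r$. So every Gomory--Hu system contains all the cuts with sides $X_n$. They all separate $v_1$ from $r$, whereas only finitely many edges of a tree separate two given nodes.
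\end{example}

Second, the nested sets of finite cuts in~\cite{Dunwoody,EKT} are invariant under all automorphisms of the graph. With infinite cuts this cannot be achieved.

\begin{example}
Take vertices $x$ and $v_n$ for $n\in\mathbb Z$. Join $x$ to each $v_n$ by one edge, and $v_n$ to $v_{n+1}$ by a bundle of $\aleph_1$ parallel edges. Every $v_n$--$v_{n+1}$ cut contains the bundle between these two vertices. An Erd\H{o}s--Menger $v_n$--$v_{n+1}$ cut contains no second bundle, since the $\aleph_1$ paths through it would avoid the first bundle and hence all pass through~$x$. So one of its sides is $L_n=\{v_k\colon k\le n\}$ or $L_n\cup\{x\}$. A Gomory--Hu system that is invariant under translations and reflections would contain both of these cuts for every $n$. But the cuts with sides $L_0\cup\{x\}$ and $L_1$ cross.
\end{example}

The usual proofs of Theorem~\ref{thm:GH} uncross two cuts at a time by means of the submodular inequality. For infinite cuts this inequality carries no information, and a new cut may have to be uncrossed with infinitely many old ones. We work instead with \emph{linked sets}, which are the undirected form of the bubbles introduced by Jo\'o~\cite{JooFlames} for flames. Two new ingredients are needed. One is a lemma on the corners of crossing cuts, which takes the place of submodularity. The other is an extremal choice of the new cut, which makes it nested with all the old cuts at once.

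Our arguments use the symmetry of undirected paths, and they do not settle the questions on flames raised in~\cite{EGJ}. We also leave open whether the tree in Corollary~\ref{cor:finite} can be given exactly the classical form.

\begin{ques}
Can the partition in Corollary~\ref{cor:finite} be chosen, for non-empty $U$, so that every part contains exactly one vertex of $U$?
\end{ques}

The paper is organised as follows. Section~\ref{sec:prelims} fixes the notation, introduces linked sets and states three lemmas about them, the last of which is our key lemma. From these we derive Theorem~\ref{thm:main} and its corollaries in Section~\ref{sec:proof}. The first two lemmas are proved in Section~\ref{sec:linked} and the key lemma in Section~\ref{sec:key}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basic notation}

We fix a hypergraph $H$ with vertex set $V$ and edge set $E$. Each edge is incident with a non-empty, possibly infinite, set of vertices. We use the same symbol for an edge and for this set, although distinct edges may have the same set of vertices. For $X\subseteq V$ let $\delta(X)$ be the set of edges that meet both $X$ and $V\setminus X$. Cuts and nestedness are defined as for graphs. If $\{S,V\setminus S\}$ and $\{S',V\setminus S'\}$ are cuts and some vertex lies outside $S\cup S'$, then they are nested if and only if
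\begin{equation}\label{eq:laminar}
S\subseteq S',\qquad S'\subseteq S\qquad\text{or}\qquad S\cap S'=\emptyset .
\end{equation}

\subsection{Path-systems}

A \emph{path} in $H$ is a non-empty finite sequence of distinct edges in which any two consecutive edges have a vertex in common. It \emph{ends at} $v$ if its last edge contains $v$. It is an \emph{$a$--$b$ path} if its first edge contains $a$ and it ends at $b$. Paths are \emph{disjoint} if they have no edge in common. We shall use the following fact repeatedly.

\begin{obs}\label{obs:first}
If the first edge of a path does not meet $X\subseteq V$ but some later edge does, then the first edge of the path that meets $X$ belongs to $\delta(X)$. \qed
\end{obs}

An $a$--$b$ cut $\{X,Y\}$ of $H$ is an \emph{Erd\H{o}s--Menger $a$--$b$ cut} if there is a set of disjoint $a$--$b$ paths such that each of them contains exactly one edge of $\delta(X)$ and each edge of $\delta(X)$ lies on one of them. When $H$ is a graph, the edges of an $a$--$b$ path in the present sense include those of an ordinary $a$--$b$ path, which must use an edge of $\delta(X)$. So for graphs this is the notion from the introduction.

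The only external result that we need is the infinite version of Menger's theorem. In it, paths are ordinary paths, and a $K$--$L$ path meets $K$ only in its first vertex and $L$ only in its last.

\begin{thm}[Aharoni and Berger~\cite{AB}]\label{thm:AB}
Let $\Gamma$ be a graph and $K,L\subseteq V(\Gamma)$. Then there are a set $\mathcal Q$ of vertex-disjoint $K$--$L$ paths and a set $C$, consisting of exactly one vertex from each path in $\mathcal Q$, such that every $K$--$L$ path in $\Gamma$ meets $C$.
\end{thm}

\subsection{Linked sets}

\begin{definition}
Let $v\in X\subseteq V$. A \emph{linkage of $X$ to $v$} is a family $(P_e\colon e\in\delta(X))$ of disjoint paths such that $P_e$ has first edge $e$ and ends at $v$. If there is one, we call $X$ \emph{$v$-linked}.
\end{definition}

The set $\{v\}$ is always $v$-linked, by paths of one edge each.

\begin{obs}\label{obs:linked}\leavevmode
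\begin{enumerate}[label=(\roman*)]
\item\label{it:inside} In a linkage of $X$ to $v$, every edge of $P_e$ other than $e$ is a subset of $X$.
\item\label{it:EM} A cut $\{X,Y\}$ with $a\in X$ and $b\in Y$ is an Erd\H{o}s--Menger $a$--$b$ cut if and only if $X$ is $a$-linked and $Y$ is $b$-linked.
\end{enumerate}
\end{obs}

\begin{proof}
Every edge of $\delta(X)$ starts its own path, so the edges of $P_e$ after $e$ are not in $\delta(X)$. If there are any, then the last of them contains $v$ and is therefore a subset of $X$. Going backwards along $P_e$ gives~\ref{it:inside}.

For~\ref{it:EM}, split the $a$--$b$ paths at their edges in $\delta(X)$ to obtain the two linkages. Conversely, by~\ref{it:inside}, linkages of $X$ to $a$ and of $Y$ to $b$ share only the edges of $\delta(X)$, and they can be glued along these edges.
\end{proof}

The next two lemmas are proved in Section~\ref{sec:linked}. The first is the hypergraph version of Jo\'o's bubble uniting lemma~\cite[Lemma~3.5]{JooFlames}. Versions of both for edge-disjoint paths in digraphs appear in~\cite[Section~2]{JT}.

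\begin{lem}\label{lem:union}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{it:two} If $X$ is $v$-linked, $Y$ is $w$-linked and $w\in X$, then $X\cup Y$ is $v$-linked.
\item\label{it:many} The union of any non-empty family of $v$-linked sets is $v$-linked.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:between}
Let $X$ be $a$-linked, let $Y$ be $b$-linked, and suppose that $X\cap Y=\emptyset$. Then there is an $a$-linked set $Z$ with $X\subseteq Z\subseteq V\setminus Y$ such that $V\setminus Z$ is $b$-linked.
\end{lem}

Suppose that $\{S,T\}$ is an Erd\H{o}s--Menger $s$--$t$ cut with $s\in S$, and that a $b$-linked set $B$ contains~$s$. By Lemma~\ref{lem:union} we may add $S$ to $B$. Our key lemma says that if $b\in T$, then we may instead add the opposite side $T$, even when $t$ lies outside~$B$.

\begin{lem}\label{lem:key}
Let $\{S,T\}$ be a cut such that $S$ is $s$-linked and $T$ is $t$-linked. Let $B$ be a $b$-linked set with $s\in B$ and $b\in T$. Then $B\cup T$ is $b$-linked.
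\end{lem}

Its proof is given in Section~\ref{sec:key}.

\section{Proof of the main theorem}\label{sec:proof}

We now derive Theorem~\ref{thm:main} from Lemmas~\ref{lem:union}, \ref{lem:between} and~\ref{lem:key}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Zorn's Lemma, any nested set of Erd\H{o}s--Menger cuts, including the empty one, is contained in a maximal such set $\mathcal N$. Let $a$ and $b$ be distinct vertices. We shall find an Erd\H{o}s--Menger $a$--$b$ cut that is nested with every member of $\mathcal N$. By maximality it then belongs to $\mathcal N$, so that $\mathcal N$ is a Gomory--Hu system.

Let $\mathcal S$ consist of those sides of the cuts in $\mathcal N$ that do not contain $b$. Any two members of $\mathcal S$ satisfy~\eqref{eq:laminar}. By Observation~\ref{obs:linked}\ref{it:EM} we can fix, for each $S\in\mathcal S$, vertices $s(S)$ and $t(S)$ such that $S$ is $s(S)$-linked and $V\setminus S$ is $t(S)$-linked. Call a set $A\subseteq V$ \emph{admissible} if
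\begin{enumerate}[label=(\arabic*)]
\item\label{a1} $a\in A$ and $b\notin A$;
\item\label{a2} $V\setminus A$ is $b$-linked;
\item\label{a3} $S\subseteq A$ for every $S\in\mathcal S$ with $s(S)\in A$.
\end{enumerate}
The set $V\setminus\{b\}$ is admissible. Let $A$ be the intersection of all admissible sets, and put $B=V\setminus A$. Properties~\ref{a1} and~\ref{a3} pass to intersections, and so does~\ref{a2}, by Lemma~\ref{lem:union}\ref{it:many}. Thus $A$ is the smallest admissible set. We show that $\{A,B\}$ is the desired cut.

\begin{claim}\label{cl:linked}
The set $A$ is $a$-linked.
\end{claim}

\begin{proof}
Let $A_0$ be the union of all $a$-linked subsets of $A$, one of which is $\{a\}$. By Lemma~\ref{lem:union}\ref{it:many}, $A_0$ is the largest $a$-linked subset of $A$. It suffices to show that $A_0$ is admissible, since then $A_0=A$.

Property~\ref{a1} is clear. Lemma~\ref{lem:between}, applied to $A_0$ and $B$, gives an $a$-linked set $Z$ with $A_0\subseteq Z\subseteq A$ whose complement is $b$-linked. Then $Z=A_0$, which proves~\ref{a2}. Finally, let $S\in\mathcal S$ with $s(S)\in A_0$. As $A$ satisfies~\ref{a3}, we have $S\subseteq A$. By Lemma~\ref{lem:union}\ref{it:two}, $A_0\cup S$ is an $a$-linked subset of $A$, and hence $S\subseteq A_0$.
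\end{proof}

\begin{claim}\label{cl:nested}
The cut $\{A,B\}$ is nested with every cut in $\mathcal N$.
\end{claim}

\begin{proof}
Let $\{S,T\}\in\mathcal N$ with $b\in T$. If $s(S)\in A$, then $S\subseteq A$ by~\ref{a3} and we are done. So assume that $s(S)\in B$. We check that both $A\setminus S$ and $A\cap S$ satisfy~\ref{a2} and~\ref{a3}.

The complement of $A\setminus S$ is $B\cup S$, which is $b$-linked by Lemma~\ref{lem:union}\ref{it:two}. The complement of $A\cap S$ is $B\cup T$, which is $b$-linked by Lemma~\ref{lem:key}. This gives~\ref{a2}.

For~\ref{a3}, let $S'\in\mathcal S$ with $s(S')\in A$, so that $S'\subseteq A$. Since $s(S)\in S\setminus A$, we have $S\not\subseteq S'$. By~\eqref{eq:laminar} it follows that $S'\subseteq A\cap S$ or $S'\subseteq A\setminus S$. So whichever of these two disjoint sets contains $s(S')$ contains all of $S'$.

One of $A\setminus S$ and $A\cap S$ contains $a$. That set is admissible, and hence equal to $A$. Therefore $A\cap S=\emptyset$ or $A\subseteq S$.
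\end{proof}

By Claim~\ref{cl:linked}, property~\ref{a2} and Observation~\ref{obs:linked}\ref{it:EM}, $\{A,B\}$ is an Erd\H{o}s--Menger $a$--$b$ cut. Together with Claim~\ref{cl:nested} this completes the proof.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
We may assume that $|U|\ge 2$. From a Gomory--Hu system choose one Erd\H{o}s--Menger $a$--$b$ cut for each pair of distinct $a,b\in U$. Fix a vertex $r$, and let $\mathcal L$ consist of $V(G)$ and the sides of the chosen cuts that avoid $r$. This is a finite family in which any two members satisfy~\eqref{eq:laminar}. Let $\mathcal T$ be the tree on $\mathcal L$ in which each $S\ne V(G)$ is joined to its parent, the smallest member of $\mathcal L$ properly containing it. Assign each vertex of $G$ to the smallest member of $\mathcal L$ that contains it. Then the edge from $S$ to its parent induces the cut $\{S,V(G)\setminus S\}$.
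\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vertex}]
Let $H$ be the hypergraph whose vertex set is the disjoint union of $V(G)$ and $E(G-U)$, and which has one edge $h_v$ for each $v\in V(G)\setminus U$. This edge consists of $v$, the neighbours of $v$ in $U$, and the edges of $G-U$ at $v$. For $X\subseteq V(H)$ put
\[
\widehat X=(X\cap U)\cup\{v\in V(G)\setminus U\colon h_v\cap X\neq\emptyset\}.
\]
Let $\{X,Y\}$ be a cut of $H$. Then $\widehat X\cup\widehat Y=V(G)$ and $\widehat X\cap\widehat Y=\{v\in V(G)\setminus U\colon h_v\in\delta(X)\}$. An edge of $G-U$ that belongs to $X$ has both ends in $\widehat X$. So does an edge of $G$ with an end in $X\cap U$, because $U$ is independent. The same holds for $Y$, and so $\{\widehat X,\widehat Y\}$ is a separation of $G$. Since $X\mapsto\widehat X$ preserves inclusion, a Gomory--Hu system of $H$ gives rise to a nested set of separations.

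Let $a,b\in U$ be distinct, and let $\{X,Y\}$ be an Erd\H{o}s--Menger $a$--$b$ cut in this system. Consider a path $h_{v_1},\dots,h_{v_k}$ in a set of paths witnessing this. In $G$, the vertex $v_1$ is adjacent to $a$, the vertex $v_k$ is adjacent to $b$, and any two consecutive $v_i$ are adjacent or have a common neighbour in $U$. Hence $G$ has an $a$--$b$ path whose vertices outside $U$ are among $v_1,\dots,v_k$. This path meets $\widehat X\cap\widehat Y$, necessarily in the unique $v_i$ with $h_{v_i}\in\delta(X)$. The paths obtained in this way are as required.
\end{proof}

\section{Uniting and separating linked sets}\label{sec:linked}

Both parts of Lemma~\ref{lem:union} are instances of the following statement. For part~\ref{it:many}, well-order the family and take $v_\alpha=v$ for all $\alpha$.

\begin{lem}\label{lem:transfinite}
Let $\lambda>0$ be an ordinal, and for each $\alpha<\lambda$ let $X_\alpha$ be a $v_\alpha$-linked set. Suppose that $v_\alpha\in\bigcup_{\beta<\alpha}X_\beta$ whenever $0<\alpha<\lambda$. Then $X=\bigcup_{\alpha<\lambda}X_\alpha$ is $v_0$-linked.
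\end{lem}

\begin{proof}
Write $X_{<\alpha}=\bigcup_{\beta<\alpha}X_\beta$ and $X_{\le\alpha}=X_{<\alpha}\cup X_\alpha$. Fix a linkage $(P^\alpha_e\colon e\in\delta(X_\alpha))$ of $X_\alpha$ to $v_\alpha$ for each $\alpha$. The \emph{rank} of an edge $e$ that meets $X$ is the least $\alpha$ such that $e$ meets $X_\alpha$. Call an edge $e$ of rank $\alpha$ \emph{open} if $e\not\subseteq X_{\le\alpha}$. Every edge in $\delta(X)$ is open, and every open edge of rank $\alpha$ lies in $\delta(X_\alpha)$.

Let $e$ be an open edge of rank $\alpha$. If $\alpha=0$, put $R_e=P^0_e$. If $\alpha>0$, then the last edge of $P^\alpha_e$ contains $v_\alpha$ and so has rank less than $\alpha$. In this case let $e^+$ be the first edge of $P^\alpha_e$ of rank less than $\alpha$, and let $R_e$ be the initial segment of $P^\alpha_e$ that stops just before~$e^+$. In both cases all edges of $R_e$ have rank exactly $\alpha$. It follows that the paths $R_e$, taken over all open edges $e$, are pairwise disjoint.

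Suppose that $\alpha>0$. Observation~\ref{obs:linked}\ref{it:inside} gives $e^+\subseteq X_\alpha$, and Observation~\ref{obs:first} gives $e^+\not\subseteq X_{<\alpha}$. Hence $e^+$ is open and does not lie in $\delta(X)$. Moreover, $\alpha$ is determined by $e^+$ as the least ordinal with $e^+\subseteq X_{\le\alpha}$. As the paths $P^\alpha_e$ are disjoint for fixed $\alpha$, the map $e\mapsto e^+$ is injective.

Now let $e\in\delta(X)$. The ranks of $e,e^+,e^{++},\dots$ decrease, so this sequence reaches an edge of rank $0$ after finitely many steps. The concatenation $R_eR_{e^+}R_{e^{++}}\cdots$ is a path with first edge $e$ that ends at $v_0$. Since $e\mapsto e^+$ is injective and takes no value in $\delta(X)$, the sequences starting from distinct edges of $\delta(X)$ have no term in common. So these paths form a linkage of $X$ to $v_0$.
\end{proof}

The following proof is the one place where the Aharoni--Berger theorem is used.

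\begin{proof}[Proof of Lemma~\ref{lem:between}]
Let $\Gamma$ be the graph on $E$ in which two edges of $H$ are adjacent if they have a common vertex. Let $K$ and $L$ be the sets of edges that meet $X$ and $Y$, respectively, and take $\mathcal Q$ and $C$ as in Theorem~\ref{thm:AB}. We regard the members of $\mathcal Q$ as disjoint paths in~$H$.

Let $Z$ be the union of $X$ and all those edges that can be reached from $K\setminus C$ in $\Gamma-C$. None of these edges lies in $L$, so $Z\cap Y=\emptyset$. An edge outside $C$ that meets $Z$ can itself be reached, and is therefore a subset of $Z$. Thus $\delta(Z)\subseteq C$. In particular, each $e\in\delta(Z)$ lies on a path $Q_e\in\mathcal Q$, and distinct edges of $\delta(Z)$ lie on distinct paths.

No edge of a path in $\mathcal Q$ is a subset of $X$. Indeed, only its first edge meets $X$, and this edge either meets the second edge or, if there is none, meets $Y$. In particular the first edge $f(e)$ of $Q_e$ lies in $\delta(X)$. Let $(P_f\colon f\in\delta(X))$ be a linkage of $X$ to $a$. For $e\in\delta(Z)$, follow $Q_e$ backwards from $e$ to $f(e)$ and continue along $P_{f(e)}$. By Observation~\ref{obs:linked}\ref{it:inside} this yields disjoint paths, so $Z$ is $a$-linked. In the same way, following each $Q_e$ forwards and continuing along a linkage of $Y$ to $b$ shows that $V\setminus Z$ is $b$-linked.
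\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Recall that $S$ is $s$-linked, $T=V\setminus S$ is $t$-linked and $B$ is $b$-linked, where $s\in B$ and $b\in T$. We have to link $B\cup T$ to $b$. The difficulty lies with those edges of $\delta(T)$ whose paths to $t$ never meet $B$. We shall continue these paths beyond $t$ by running backwards along other paths of the same linkage. The linkages to $s$ and to $b$ guarantee that enough such paths are available.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If $t\in B$, then the assertion follows from Lemma~\ref{lem:union}\ref{it:two}. So assume that $t\notin B$. Note that $\delta(S)=\delta(T)$, and fix linkages
\[
(P_e\colon e\in\delta(B)),\qquad (Q_e\colon e\in\delta(S)),\qquad (R_e\colon e\in\delta(T))
\]
of $B$ to $b$, of $S$ to $s$ and of $T$ to $t$, respectively. We use Observations~\ref{obs:first} and~\ref{obs:linked}\ref{it:inside} throughout. Consider the disjoint sets
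\[
I=\{e\in\delta(T)\colon e\cap B=\emptyset\}\qquad\text{and}\qquad J=\{e\in\delta(T)\colon e\subseteq B\}.
\]

\begin{claim}\label{cl:injection}
There is an injective map $\varphi\colon I\to J$.
\end{claim}

\begin{proof}
Let $e\in I$. The path $Q_e$ ends at $s\in B$; let $f$ be its first edge that meets $B$. Then $f\in\delta(B)$. As $f\ne e$, we also have $f\subseteq S$. The path $P_f$ ends at $b\in T$; let $g$ be its first edge that meets $T$. Then $g\in\delta(T)$. As $g\neq f$, we also have $g\subseteq B$. So $g\in J$, and we put $\varphi(e)=g$. Since the paths in each linkage are disjoint, $g$ determines $f$ and $f$ determines~$e$.
\end{proof}

\begin{claim}\label{cl:detour}
There are disjoint paths $W_e$, for $e\in I$, with the following properties. The first edge of $W_e$ is $e$, its last edge $e^*$ satisfies $e^*\in\delta(B)$ and $e^*\subseteq T$, and no other edge of $W_e$ meets $B$.
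\end{claim}

\begin{proof}
Let $e\in I$. If some edge of $R_e$ meets $B$, let $e^*$ be the first such edge, and let $W_e$ be the initial segment of $R_e$ up to and including $e^*$. Then $e^*\in\delta(B)$, and $e^*\subseteq T$ because $e^*\neq e$.

Suppose now that no edge of $R_e$ meets $B$, and put $g=\varphi(e)$. The first edge $g$ of $R_g$ is a subset of $B$, so $R_g$ has a last edge $e^*$ that meets $B$. This edge also has a vertex outside~$B$: either it is the last edge of $R_g$ and contains $t$, or it shares a vertex with the next edge. Hence $e^*\in\delta(B)$. In particular $e^*\ne g$, and so $e^*\subseteq T$. Both $R_e$ and $R_g$ end at $t$. We let $W_e$ run along all of $R_e$ and then backwards along $R_g$, from its last edge to $e^*$.

In either case, $W_e$ uses only edges of $R_e$ and $R_{\varphi(e)}$. Since $I\cap J=\emptyset$ and $\varphi$ is injective, the paths $W_e$ are pairwise disjoint.
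\end{proof}

Now let $e\in\delta(B\cup T)$, so that $e$ has a vertex in $S\setminus B$. If $e$ meets $B$, then $e\in\delta(B)$ and $e\not\subseteq T$, and we assign to $e$ the path $P_e$. Otherwise $e$ meets $T$, so $e\in I$. In this case we assign to $e$ the path that follows $W_e$ to $e^*$ and then continues along $P_{e^*}$.

Each of these paths starts with the edge to which it is assigned and ends at $b$. The edges $e^*$ are pairwise distinct. Being subsets of $T$, they also differ from all the edges $e$ of the first kind. So each path $P_f$ is used at most once. Finally, all edges of the paths $P_f$ meet $B$, whereas the edges of $W_e$ before $e^*$ do not. Hence the assigned paths are pairwise disjoint, and they form a linkage of $B\cup T$ to $b$.
\end{proof}

\end{document}
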